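\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PW}{\textsc{Possible Winner}}
\newcommand{\NW}{\textsc{Necessary Winner}}
\newcommand{\probDef}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{Parliamentary Voting Procedures under Uncertainty:\\ One Profile for All Hardness Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bredereck, Chen, Niedermeier, and Walsh classified the complexity of the possible and necessary winner problems for the successive and the amendment procedure. We give a simpler proof of this classification. A single profile, in which every voter ranks all alternatives but one, shows that the possible winner problem is $\NP$-hard for both procedures, with or without weights. Appending one alternative to the agenda then shows that the necessary winner problem is $\coNP$-hard for the amendment procedure. Short proofs of the polynomial-time results, including those on agenda control and manipulation, complete the account.
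\end{abstract}

\section{Introduction}

A parliament that must choose among several proposals usually takes them up in a fixed order, the agenda. Under the \emph{successive procedure} it adopts the first proposal that a majority prefers to everything still to come. Under the \emph{amendment procedure} it keeps a current favorite and puts it to a vote against each new proposal.

When the preferences or the agenda are only partly known, one may ask whether a given proposal can still win, or whether it is certain to win. Bredereck et al.~\cite{BCNW} determined the complexity of both questions. Their hardness proofs treat the procedures separately, although the procedures are hard for the same reason: in suitable profiles, making a proposal win amounts to finding a majority of voters that shares no majority with any of several given coalitions. We build the proof on this fact.

\subsection{Related Work}

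The closest work is~\cite{BCNW}. All theorem numbers and comparisons refer to its 2015 version. There, \PW{} is shown to be hard by reductions from \textsc{Independent Set} for the successive procedure, from \textsc{Vertex Cover} for the amendment procedure, and from \textsc{Partition} for weighted voters under the successive procedure. Each reduction has its own profile. The first two balance the vote counts by two groups of auxiliary voters each. A further analysis of the second profile gives the hardness of \NW. The weighted hardness results for the amendment procedure are due to Pini et al.~\cite{Pini} and Lang et al.~\cite{Lang}. We know of no simpler proof of the classification. Yang's later study of the two procedures~\cite{Yang} concerns adding and deleting voters and alternatives.

Possible and necessary winners were introduced by Konczak and Lang~\cite{KL}. Xia and Conitzer~\cite{XC} proved hardness for many rules, among them balanced voting trees. Profiles in which some alternatives are not ranked at all were studied by Chevaleyre et al.~\cite{Chev}.

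We use several known ideas. One movable alternative already carries the choices in~\cite[Theorem~5]{BCNW}, and a rival that wins whenever the preferred alternative loses appears in~\cite[Theorem~9]{BCNW}. Votes that cancel in pairs go back to McGarvey~\cite{McG}. The encoding of satisfiability as a hitting set problem is standard.

\subsection{Our Contributions}

We regard the following as the main theorem of~\cite{BCNW}, where it comprises Theorems~5, 6, 8, and~9. Throughout, $n$ is the number of voters and $m$ the number of alternatives.

\begin{maintheorem}[\cite{BCNW}]
\PW{} is $\NP$-complete for both procedures, and \NW{} is $\coNP$-complete for the amendment procedure, in each case even for a linear agenda. For the successive procedure, \NW{} is solvable in $O(nm^3)$ time.
\end{maintheorem}

The simplification lies in Lemma~\ref{lem:key}. Its profile has one kind of voter and no auxiliary voters, and one completion serves both procedures. It replaces all three profiles mentioned above. Lemma~\ref{lem:rival} then turns any \PW{} instance for the amendment procedure with a linear agenda into a \NW{} instance, so no second analysis of the profile is needed. The two lemmas also yield the weighted hardness results that~\cite{BCNW} quotes from~\cite{Pini,Lang}. The only outside facts used for hardness are that \textsc{3-Sat} and \textsc{Partition} are $\NP$-complete~\cite{GJ}.

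We also prove the other complexity results of~\cite{BCNW}; see Table~\ref{tab:results}. The algorithms are essentially theirs, with shorter correctness proofs. The exception is agenda control, where one greedy algorithm now handles both procedures and Hamiltonian cycles are no longer needed.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Successive & Amendment & Theorem\\
\midrule
\PW & $\NP$-c & $\NP$-c & \ref{thm:pw}\\
\NW & $O(nm^2)$ & $\coNP$-c & \ref{thm:nws}, \ref{thm:nwa}\\
W.\ \PW & $\NP$-c ($m=3$) & $\NP$-c ($m=3$) & \ref{thm:weighted}\\
W.\ \NW & $O(nm^2)$ & $\coNP$-c ($m=4$) & \ref{thm:nws}, \ref{thm:weighted}\\
\textsc{Agenda Control} & $O(nm^2)$ & $O(nm^2)$ & \ref{thm:control}\\
(W.) \textsc{Manipulation} & $O(nm)$ & $O(nm^2)$ & \ref{thm:manip}\\
\bottomrule
\end{tabular}
\caption{Results proved below. ``W.'' stands for weighted voters and ``-c'' for complete. The first two rows give the Main Theorem.}
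\label{tab:results}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation. The Main Theorem is proved in Sections~\ref{sec:pw} and~\ref{sec:nw}, and the rest of Section~\ref{sec:pn} treats weighted voters and few alternatives. Sections~\ref{sec:control} and~\ref{sec:manip} cover agenda control and manipulation. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

A \emph{profile} consists of a set $A$ of alternatives, a set $V$ of voters, and a strict partial order $\succ$ on $A$ for each voter. An \emph{agenda} $\rhd$ is a linear order on $A$, and a \emph{partial agenda} is a strict partial order on $A$. A \emph{completion} extends each of these orders to a linear one. Orders are given as comparison tables. If only generating pairs are given, the tables can be computed in $O(nm^3)$ time.

Voters have weight one unless we call them \emph{weighted}, in which case their weights are positive integers and an arithmetic operation counts as one step. A \emph{majority} is a set of voters with more than half of the total weight. As in~\cite{BCNW}, the total weight is odd, so a set is a majority exactly if its complement is not. Alternative $a$ \emph{beats} $b$ if a majority prefers $a$ to $b$.

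Both procedures take linear preferences and an agenda.

\begin{definition}[Successive procedure]
An alternative \emph{passes} if there is a majority whose members all prefer it to every alternative behind it in the agenda. The winner is the first alternative that passes.
\end{definition}

\begin{definition}[Amendment procedure]
The first alternative in the agenda is the initial \emph{survivor}. Each further alternative in turn meets the survivor and replaces it if it beats it. The winner is the final survivor.
\end{definition}

\section{Possible/Necessary Winner}\label{sec:pn}

\probDef{\textsc{Possible} (resp.\ \textsc{Necessary}) \textsc{Winner}}
{A profile, a partial agenda, and an alternative $p$.}
{Does $p$ win in some (resp.\ every) completion of the profile and the partial agenda?}

The winner of a completion can be computed in polynomial time. Hence the first problem is in $\NP$ and the second is in $\coNP$.

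\subsection{Possible Winner}\label{sec:pw}

Let $V$ be a set of voters, weighted or not, and let $C_1,\dots,C_s\subseteq V$ be majorities. Take the alternatives $c_1,\dots,c_s,p,d$. Voter $v$ leaves $d$ incomparable to everything and ranks the other alternatives as
\[
 (c_j : v\in C_j)\;\succ\; p\;\succ\;(c_j : v\notin C_j),
\]
where each of the two blocks is listed by increasing index. The agenda is
\begin{align*}
 &c_1\rhd\dots\rhd c_s\rhd p\rhd d &&\text{for the successive procedure,}\\
 &d\rhd c_1\rhd\dots\rhd c_s\rhd p &&\text{for the amendment procedure.}
\end{align*}

\begin{lemma}\label{lem:key}
Under either procedure, $p$ is a possible winner if and only if there is a majority $S$ such that no $S\cap C_j$ is a majority.
\end{lemma}

\begin{proof}
Given $S$, insert $d$ directly below $p$ for the voters in $S$, and at the top for all others. The voters who prefer $p$ to $d$ are those in $S$, and the voters who prefer $c_j$ to $d$ are those in $S\cap C_j$. So $p$ beats $d$, and $d$ beats every $c_j$. With either agenda, this makes $p$ win.

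Conversely, let $p$ win in some completion, and let $S$ be the set of voters who prefer $p$ to $d$. Every voter in $S\cap C_j$ prefers $c_j$ to $p$, to $d$, and to all $c_i$ with $i>j$. Under the successive procedure, $p$ passes and $c_j$ does not, so $S$ is a majority and $S\cap C_j$ is not. Under the amendment procedure, the last opponent of $p$ was $d$, because every $c_j$ beats $p$. Thus $p$ beats $d$ and $d$ beats every $c_j$. Again $S$ is a majority and $S\cap C_j$ is not.
\end{proof}

\begin{theorem}\label{thm:pw}
\PW{} is $\NP$-complete for both procedures, even if the agenda is linear and the only unknown is where the voters rank one alternative.
\end{theorem}

\begin{proof}
Take a \textsc{3-Sat} formula with $r\ge3$ variables. The voters are the $2r$ literals and one more voter $*$, so a majority is a set of at least $r+1$ voters. Let $E_1,\dots,E_s$ be the set $\{*\}$, the $r$ pairs $\{x,\neg x\}$, and the clauses. Put $C_j=V\setminus E_j$. This is a majority, since $|C_j|\ge 2r-2\ge r+1$.

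In Lemma~\ref{lem:key} we may shrink $S$ to exactly $r+1$ voters. The condition then says that $S$ meets every $E_j$. A set of $r+1$ voters meets $\{*\}$ and all $r$ pairs exactly if it consists of $*$ and the true literals of an assignment. It also meets all clauses exactly if that assignment satisfies the formula.
\end{proof}

\begin{example}
To illustrate Lemma~\ref{lem:key}, let $V=\{1,2,3\}$, $C_1=\{1,2\}$, and $C_2=\{2,3\}$. The majority $S=\{1,3\}$ gives the completion
\[
 c_1\succ p\succ d\succ c_2,\qquad d\succ c_1\succ c_2\succ p,\qquad c_2\succ p\succ d\succ c_1.
\]
Here $d$ beats $c_1$ and $c_2$ and loses to $p$, so $p$ wins under both procedures.
\end{example}

\subsection{Necessary Winner}\label{sec:nw}

\paragraph{Successive procedure.}
To \emph{raise} $c$ in a partial order, list first the elements above $c$, then $c$, then the rest, each part consistently with the order. This is a completion that puts no new element above $c$. Symmetrically, \emph{lowering} $c$ gives a completion that puts no new element below $c$. In an agenda, ``above'' means ``in front of''.

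\begin{theorem}\label{thm:nws}
For the successive procedure, \NW{} is solvable in $O(nm^2)$ time, also for weighted voters.
\end{theorem}

\begin{proof}
Let $F$ be the set of alternatives that the partial agenda places in front of $p$, and let $B(c)$ be the set that it places behind $c$. We show that $p$ is a necessary winner exactly if the given partial orders satisfy two conditions, which can be checked in $O(nm^2)$ time:
\begin{enumerate}
\item[(i)] the voters with $p\succ x$ for all $x\notin F\cup\{p\}$ form a majority;
\item[(ii)] for each $c\in F$, the voters with $x\succ c$ for some $x\in B(c)$ form a majority.
\end{enumerate}
Suppose that both hold, and take any completion. By (i), $p$ passes. An alternative $c$ in front of $p$ does not pass: for $c\in F$ this follows from (ii), and for $c\notin F$ it follows from (i), since $p$ beats $c$. So $p$ wins.

If (i) fails, raise $p$ in the agenda and lower it in every vote. Exactly the voters in (i) now prefer $p$ to everything behind it, so $p$ does not pass. If (ii) fails for $c$, lower $c$ in the agenda and raise it in every vote. All voters other than those in (ii) now prefer $c$ to everything behind it, so $c$ passes in front of $p$. In both cases $p$ loses.
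\end{proof}

\paragraph{Amendment procedure.}
Take any profile on $A$, an agenda, and $p\in A$. Append a new alternative $z$ to the agenda. Fix a linear order $\overrightarrow{R}$ of $A\setminus\{p\}$, with reverse $\overleftarrow{R}$. Form three groups of voters of equal total weight:
\begin{enumerate}
\item the original voters, with $z$ put on top;
\item voters with $p\succ z\succ\overrightarrow{R}$;
\item voters with $\overleftarrow{R}\succ p\succ z$.
\end{enumerate}
Groups 2 and 3 have $n$ voters each in the unweighted case, and one voter each in the weighted case.

\begin{lemma}\label{lem:rival}
Under the amendment procedure, $z$ is a necessary winner of the new instance if and only if $p$ is not a possible winner of the old one.
\end{lemma}

\begin{proof}
The completions of the two instances correspond to each other. Groups 2 and 3 cancel on every pair from $A$, so the alternative that meets $z$ is the old winner. Now $p$ beats $z$ through groups 2 and 3, while $z$ beats every other alternative through groups 1 and 2. So $z$ wins exactly if the old winner is not $p$.
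\end{proof}

Theorem~\ref{thm:pw} and Lemma~\ref{lem:rival} give the last part of the Main Theorem.

\begin{theorem}\label{thm:nwa}
\NW{} is $\coNP$-complete for the amendment procedure, even if the agenda is linear.
\end{theorem}

\subsection{The case of weighted voters}

With weights, the case $s=1$ of Lemma~\ref{lem:key} is already hard.

\begin{theorem}\label{thm:weighted}
For weighted voters and a linear agenda, \PW{} is $\NP$-complete for both procedures with three alternatives, and \NW{} is $\coNP$-complete for the amendment procedure with four alternatives.
\end{theorem}

\begin{proof}
\textsc{Partition} asks whether positive integers $x_1,\dots,x_r$ with sum $2K$ have a subfamily with sum $K$. Let $C_1$ consist of $r$ voters with these weights, and add a voter $*$ of weight one. A majority needs weight $K+1$. So $S$ is a majority and $S\cap C_1$ is not exactly if $*\in S$ and $S\cap C_1$ has weight $K$. Apply Lemma~\ref{lem:key}, and then Lemma~\ref{lem:rival}.
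\end{proof}

With at most three alternatives, weighted \NW{} for the amendment procedure takes linear time. Try each of the at most six completed agendas. If $p$ is first or second, it wins exactly if it beats all others, and it suffices to test this after lowering $p$ in every vote. If $p$ is third, it loses exactly if some $c\ne p$ beats all others, and it suffices to test this after raising $c$ in every vote.

\subsection{The case of few alternatives}

For completeness we recall from~\cite{BCNW} why both unweighted problems are fixed-parameter tractable in $m$. Either procedure makes fewer than $m$ majority tests. Guess the agenda and the outcomes of the tests, which determine the winner. For each partial order and each of its completions, introduce a nonnegative integer variable that counts the voters completed in this way. Each partial order gives one linear equation, and each guessed outcome gives one linear inequality.

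With $\rho=m!\,2^{m^2}$, there are at most $\rho$ guesses, at most $\rho$ variables, and $O(\rho)$ constraints. Feasibility of an integer program with $\rho$ variables and $L$ bits can be decided in $O(\rho^{2.5\rho+o(\rho)}L)$ steps~\cite{Len,Kan,FT}. So, once the voters of each type are counted, all possible winners are found in $O(\rho^{2.5\rho+o(\rho)}\log(n+2))$ steps. An alternative is a necessary winner exactly if it is the only possible one.

\section{Agenda Control}\label{sec:control}

\probDef{\textsc{Agenda Control}}
{A profile of linear orders and an alternative $p$.}
{Does $p$ win under some agenda?}

Miller~\cite{Miller} characterized the yes-instances for the amendment procedure. The greedy algorithm that~\cite{BCNW} gives for the successive procedure works for both. A set $X$ of alternatives \emph{blocks} $c\notin X$ if no majority prefers $c$ to all of $X$ (successive procedure), or if some member of $X$ beats $c$ (amendment procedure). The definitions of the procedures give the following.

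\begin{observation}\label{obs:block}
The winner is not blocked by the set of alternatives behind it. In particular, it beats each of them.
\end{observation}

\begin{theorem}\label{thm:control}
\textsc{Agenda Control} is solvable in $O(nm^2)$ time for both procedures.
\end{theorem}

\begin{proof}
Start with the agenda consisting of $p$ alone. While the set $X$ of placed alternatives blocks some $c\notin X$, put $c$ in front. If all alternatives get placed, then $p$ wins by Observation~\ref{obs:block}.

Otherwise $X$ blocks nothing, so every alternative outside $X$ beats every member of $X$. Take any agenda, and let $c$ be its last alternative outside $X$. No member of $X$ in front of $c$ wins, by Observation~\ref{obs:block}. Nor does one behind $c$. Under the successive procedure, $c$ passes. Under the amendment procedure, the survivor of $c$'s round lies outside $X$ and beats all that follow. So $p\in X$ cannot win.

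Each of the at most $m$ iterations takes $O(nm)$ time if we maintain each voter's favorite in $X$, or the set of alternatives beaten by a member of $X$.
\end{proof}

\section{Manipulation}\label{sec:manip}

\probDef{\textsc{Manipulation}}
{A profile of linear orders, an agenda $a_1\rhd\dots\rhd a_m$, an alternative $p$, and a number $k$.}
{Can $k$ added voters vote so that $p$ wins?}

The added voters may cause ties. Under the amendment procedure we break a tie by any rule fixed in advance for each pair. The dynamic program below is that of~\cite{BCNW}; see~\cite{CSL} for general voting trees.

\begin{theorem}\label{thm:manip}
\textsc{Manipulation} is solvable in $O(nm)$ time for the successive procedure and in $O(nm^2)$ time for the amendment procedure, also for weighted voters.
\end{theorem}

\begin{proof}
Under the successive procedure, an added voter who ranks $p$ first supports $p$ and no earlier alternative, which is best possible. To count the support of all alternatives, scan the agenda backwards once per original voter, keeping that voter's favorite so far.

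For the amendment procedure, write $a\to b$ if $a$ survives against $b$ when all added voters prefer $a$ to $b$. This relation can be computed in $O(nm^2)$ time. Put $W_1=\{a_1\}$. Let $W_i$ contain every $c\in W_{i-1}$ with $c\to a_i$, and also $a_i$ if $a_i\to c$ for some $c\in W_{i-1}$. By induction, the survivor of round $i$ lies in $W_i$, however the added voters vote.

Conversely, if $p\in W_m$, trace back a sequence of survivors that ends in $p$. Let all added voters rank $p$ first and the other alternatives in reverse order of their elimination in this sequence. They then prefer the intended survivor in every round, so $p$ wins. Only the total weight of the added voters enters either algorithm.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

All hardness results for the two procedures follow from one question about majorities, stated in Lemma~\ref{lem:key}. It encodes \textsc{3-Sat} when there are many coalitions, and \textsc{Partition} when there is one coalition of weighted voters. It also shows that a single unranked proposal is enough to make \PW{} hard. Our reductions use an unbounded number of voters, so they do not address the complexity with respect to $n$, a question raised in~\cite{BCNW}.

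\end{document}
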